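\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Cu}{\mathscr{O}}
\DeclareMathOperator{\diag}{diag}

\title[The optimal number of projections]{Finite sums of projections in purely infinite\\ simple C*-algebras: the optimal number of terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
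In an arbitrary purely infinite simple C*-algebra, every positive element of norm $\gamma>1$ is a sum of $\lceil \gamma^2/(\gamma-1)\rceil$ projections. This number is optimal for every $\gamma$ and every such algebra. In particular, with no hypothesis on $K_0$, a positive element is a finite sum of projections exactly when it is a projection or has norm larger than one.
\end{abstract}

\maketitle

\section{\bf Introduction}

By a theorem of Fillmore \cite{Fi}, the positive matrices that are sums of projections are those whose trace is an integer no smaller than their rank. In infinite dimensions, Choi and Wu \cite{CW} showed that a positive operator of essential norm larger than $1$ is a finite sum of projections. Halpern, Kaftal, Ng and Zhang \cite{HKNZ} extended this to properly infinite von Neumann algebras; in a $\sigma$-finite factor of type III their condition becomes $\|a\|>1$.

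For scalar operators the number of terms is also known. For $n\ge4$ let
\begin{equation}\label{e:ab}
\alpha=\frac{n-\sqrt{n^2-4n}}2,\qquad \beta=\frac{n+\sqrt{n^2-4n}}2 .
\end{equation}
Kruglyak, Rabanovich and Samoilenko \cite{KRS} proved that the scalars which are sums of $n$ projections on a Hilbert space form the interval $[\alpha,\beta]$ together with sequences of rational numbers converging to its endpoints (see also \cite{Sh}). Rabanovich \cite{Ra} decomposed into $n$ projections the Hermitian matrices with integer trace whose eigenvalues all lie in $[1+\frac1{n-3},\,n-1-\frac1{n-3}]$.

Now let $\A$ be a purely infinite simple C*-algebra. Building on \cite{KNZ1}, Kaftal, Ng and Zhang proved in \cite[Theorem 1.1]{KNZ2} that if $K_0(\A)$ is a torsion group, then every $a\in\A^+$ with $\|a\|>1$ is a finite sum of projections. They stated no bound on the number of terms, and they left open the case of $K_0$ groups with elements of infinite order, singling out $\Cu_\infty$. We know of no later solution of that problem.

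In this paper we remove the hypothesis on $K_0$ and determine the best bound. For $\gamma>1$ put
$$\nu(\gamma):=\Big\lceil \frac{\gamma^2}{\gamma-1}\Big\rceil .$$
Thus $\nu(\gamma)\ge4$, and $n\ge\nu(\gamma)$ if and only if $\gamma\in[\alpha,\beta]$.

\begin{theorem}\label{T:main}
Let $\A$ be a purely infinite simple C*-algebra and let $\gamma>1$.
\begin{enumerate}
\item[(i)] If $n\ge \nu(\gamma)$, then every $a\in\A^+$ with $\|a\|=\gamma$ is a sum of $n$ projections of $\A$. They can be chosen nonzero and of class zero in $K_0(\A)$.
\item[(ii)] Some $a\in \A^+$ with $\|a\|=\gamma$ is not a sum of fewer than $\nu(\gamma)$ projections.
\end{enumerate}
In particular, $a\in\A^+$ is a finite sum of projections if and only if it is a projection or $\|a\|>1$.
\end{theorem}

The bound appears to be new even for $\Cu_2$, the Calkin algebra and $\sigma$-finite type III factors. The class of algebras cannot be enlarged: apart from $0$ and $\mathbb C$, only the purely infinite simple C*-algebras satisfy (i) for $\gamma=2$ (Corollary \ref{C:converse}).

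The proof has three steps. First, a decomposition whose terms generate an algebra without traces is stable under perturbation. Hence it suffices to decompose in such a way a direct sum of $a$ and scalar multiples of projections of class zero (Proposition \ref{P:model}). Next, we introduce $n$ partial isometries on a Fock space and embed the algebra they generate into $\Cu_2$ (Section \ref{S:Fock}). Finally, we place $a$ on the vacuum of this Fock space and obtain the projections from a linear recursion along its levels (Section \ref{S:sums}). The vacuum is one-dimensional, and this is why no divisibility in $K_0$ is needed.

Several ingredients come from earlier work. The reflection $\gamma\mapsto\gamma/(\gamma-1)$ and the constructions in Lemmas \ref{L:Fock} and \ref{L:rigid} are versions of the Coxeter functors of \cite{KRS}. The levels of our Fock space carry the irreducible representations of the quantum permutation group \cite{Ba}. Its Toeplitz algebra is an analogue of those of Habbestad and Neshveyev \cite{HN}, whose nuclearity, like the related results of Vaes and Vergnioux \cite{VV}, suggested Lemma \ref{L:exact}. We prove directly what we need about this space.

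\medskip
We will use the following known facts.
\begin{enumerate}
\item[(1)] Let $\A$ be purely infinite and simple. So are its nonzero corners and its matrix algebras. Every class in $K_0(\A)$ is represented by a nonzero projection, nonzero projections of the same class are equivalent, and every projection is equivalent to a proper subprojection of any nonzero one. If $\A$ is unital and $[1]=0$, then $\A$ contains $\Cu_2$ unitally; also $K_0(\Cu_2)=0$ \cite{Cu}. Every $\sigma$-unital hereditary subalgebra of $\A$ has an increasing sequence of projections as an approximate unit \cite{Zh}, \cite{BP}.
\item[(2)] Two selfadjoint elements $x,y$ of a unital purely infinite simple C*-algebra are approximately unitarily equivalent if $\sigma(x)=\sigma(y)$ and $[\chi_Y(x)]=[\chi_Y(y)]$ in $K_0$ for every clopen $Y\subset\sigma(x)$ \cite{Da}, \cite{Sk}.
\item[(3)] A unital C*-algebra $\B\subset B(H)$ is exact if this inclusion is a point-norm limit of unital completely positive maps factoring through matrix algebras \cite{BO}. Every separable unital exact C*-algebra embeds unitally into $\Cu_2$ \cite{KP}.
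\item[(4)] A unital C*-algebra without tracial states contains finitely many elements $c_l$ with $\sum c_l^*c_l=1$ and $\|\sum c_lc_l^*\|<1$ \cite{Po}.
\item[(5)] Let $\Psi:X\times Y\to Z$ be a $C^1$ map of real Banach spaces whose partial derivative in $X$ at $(0,y_0)$ is onto. Then for $y$ near $y_0$ the equation $\Psi(x,y)=\Psi(0,y_0)$ has a solution $x$, which tends to $0$ as $y\to y_0$. This is Graves' open mapping theorem \cite{Gr} applied to $(x,y)\mapsto(\Psi(x,y),y)$.
\end{enumerate}

Throughout, $\D$ denotes a unital purely infinite simple C*-algebra with $[1]=0$ in $K_0(\D)$. Except in Lemma \ref{L:rigid}, $n\ge4$, and $\alpha,\beta$ are given by \eqref{e:ab}. Note that $\alpha+\beta=\alpha\beta=n$ and $1<\alpha\le2\le\beta$.

\section{\bf Finite sums of projections and traces}

We begin by moving the problem into an algebra of the form $\D$.

\begin{lemma}\label{L:reduce}
Let $\A$ be purely infinite and simple and let $a\in\A^+$. There are a corner $\D=p\A p$ with $[p]=0$ and an element $b\in\D^+$ whose spectrum in $\D$ is $\sigma(a)\cup\{0\}$, with the following property. If $b$ is a sum of $n$ projections, then $a$ is a sum of $n$ projections respectively equivalent to them.
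\end{lemma}

\begin{proof}
Choose nonzero projections $p'<p$ with $[p]=0$, and projections $0=p_0\le p_1\le\cdots$ forming an approximate unit of $(a\A a)^-$. By (1) there are partial isometries $u_m$ with $u_mu_m^*=p_m-p_{m-1}$ and with mutually orthogonal initial projections under $p'$. Since
$$\Big\|\sum_{m=k+1}^{l}a^{1/2}u_m\Big\|^2=\|a^{1/2}(p_l-p_k)a^{1/2}\|,$$
the series $x=\sum a^{1/2}u_m$ converges, and $xx^*=a$. Put $b=x^*x\in p'\A p'$. Let $x=U|x|$ be the polar decomposition in $\A^{**}$. If $b=\sum P_i$, then $P_i\in(b\A b)^-$, so $UP_i\in\A$ and $a=\sum UP_iU^*$.
\end{proof}

\begin{lemma}\label{L:comm}
Let $y_1,\dots,y_m$ be selfadjoint elements of $\D$ such that the algebra $C^*(1,y_1,\dots,y_m)$ has no tracial state. Then the same holds for all nearby selfadjoint $m$-tuples. Moreover, every selfadjoint element of $\D$ equals $\sum_j[x_j,y_j]$ for some skew-adjoint $x_j\in\D$.
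\end{lemma}

\begin{proof}
By (4) there are noncommutative polynomials $c_l$ in the $y_j$ with
$$\Big\|1-\sum c_l^*c_l\Big\|+\Big\|\sum c_lc_l^*\Big\|<1 .$$
This inequality excludes tracial states and survives small perturbations of the $y_j$. It also shows that the map
$$x\mapsto\sum_l[xc_l^*,c_l]=x\sum_l c_l^*c_l-\sum_l c_lxc_l^*$$
on $\D$ is at distance less than $1$ from the identity, hence onto. By the identity $[x,cc']=[xc,c']+[c'x,c]$, its range is contained in $\sum_j[\D,y_j]$. Finally, the selfadjoint part of $[x,y_j]$ is $[\frac12(x-x^*),y_j]$.
\end{proof}

\begin{definition}
A selfadjoint $b\in\D$ \emph{has a unit $n$-diagonal} if there are nonzero projections $e_1,\dots,e_n\in\D$ of class zero with $\sum e_i=1$ and $e_ibe_i=e_i$ for all $i$.
\end{definition}

If such an element $b$ is positive, then it is the sum of the $n$ projections $b^{1/2}e_ib^{1/2}\sim e_i$.

\begin{definition}
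An \emph{$n$-model} for $b\in\D^+$ is an $n$-tuple of nonzero projections $P_i\in\D$ of class zero satisfying the following conditions.
\begin{enumerate}
\item[(M1)] $\sum_i P_i=ubu^*+\sum_j\lambda_jg_j$, where $u$ is an isometry, $\lambda_j\in\sigma(b)$, and the $g_j$ are finitely many mutually orthogonal projections of class zero under $1-uu^*$.
\item[(M2)] The matrix $(P_iP_j)_{i,j}$ is not invertible in the corner $e\,\mathbb M_n(\D)e$, where $e=\diag(P_1,\dots,P_n)$.
\item[(M3)] $C^*(P_1,\dots,P_n)$ has no nonzero bounded positive trace.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P:model}
If $b\in\D^+$ is not invertible and has an $n$-model, then $b$ has a unit $n$-diagonal.
\end{proposition}

\begin{proof}
Put $h=\sum P_i$. As $[e]=0$, there is a row $Z$ over $\D$ with $Z^*Z=e$ and $ZZ^*=1$. Let
$$e_i=Z\diag(0,\dots,P_i,\dots,0)Z^*,\qquad y=(P_1,\dots,P_n)Z^*,\qquad \Gamma=y^*y .$$
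Then $e_i\sim P_i$, $\sum e_i=1$, $e_i\Gamma e_i=e_i$, $ye_iy^*=P_i$ and $yy^*=h$.

By (M2), $0\in\sigma(\Gamma)$, so (M1) gives $\sigma(\Gamma)=\sigma(h)\cup\{0\}=\sigma(b)$. If $Y\subset\sigma(b)$ is clopen and $0\notin Y$, then $[\chi_Y(\Gamma)]=[\chi_Y(h)]=[\chi_Y(b)]$, again by (M1). Passing to complements gives $[\chi_Y(\Gamma)]=[\chi_Y(b)]$ also when $0\in Y$. By (2), $b$ and $\Gamma$ are approximately unitarily equivalent. It therefore suffices to show that every selfadjoint $\Gamma'$ near $\Gamma$ has a unit $n$-diagonal.

Let $y=U\Gamma^{1/2}$ be the polar decomposition. The map $x\mapsto U^*xU$ is a $*$-homomorphism on $(h\D h)^-$ which takes $P_i$ to $\Gamma^{1/2}e_i\Gamma^{1/2}$. A tracial state $\tau$ on $C^*(\Gamma,e_1,\dots,e_n)$ would thus give a bounded positive trace on $C^*(P_1,\dots,P_n)$ with value $\tau(e_i)$ at $P_i$. Since $\sum\tau(e_i)=1$, (M3) shows that there is no such $\tau$.

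Let $E(x)=\sum e_ixe_i$. Since $E([x,e_j])=0$ for all $x$ and $j$, Lemma \ref{L:comm} shows that $x\mapsto E([x,\Gamma])$ maps the skew-adjoint elements onto $E(\D_{sa})$. By (5), for $\Gamma'$ near $\Gamma$ there is a skew-adjoint $x$ with $E(\exp(x)\Gamma'\exp(-x))=1$. The projections $\exp(-x)e_i\exp(x)$ then give a unit $n$-diagonal for $\Gamma'$.
\end{proof}

\section{\bf A Fock space and its Toeplitz algebra}\label{S:Fock}

Define
$$\alpha_0=0,\qquad \beta_k=n-\alpha_k,\qquad \alpha_{k+1}=\frac{\beta_k}{\beta_k-1}.$$
The function $x\mapsto(n-x)/(n-x-1)$ increases on $[0,\alpha]$, and its only fixed point there is $\alpha$. Hence $\alpha_k\uparrow\alpha$ and $\beta_k\downarrow\beta$, and $\alpha_k>1$ for $k\ge1$. If $n=4$, then
\begin{equation}\label{e:four}
\alpha_k=\frac{4k}{2k+1},\qquad\beta_k=\frac{4(k+1)}{2k+1}.
\end{equation}

Let $H_0=\mathbb C\Omega$. For $k\ge1$ let $H_k\subset(\mathbb C^n)^{\otimes k}$ consist of the functions $\xi(i_1,\dots,i_k)$ which vanish when two consecutive indices are equal, and whose sum over any one index is zero. Then $H_{k+l}\subset H_k\otimes H_l$. Put $F=\bigoplus_{k\ge0}H_k$ and $\K=K(F)$. Let $f_k$ be the projection onto $H_k$, and write $f_S=\sum_{k\in S}f_k$.

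For $1\le i\le n$ define $T_i\in B(F)$ by $T_i\Omega=0$ and $T_i\xi=\xi(i,\cdot\,)\in H_{k}$ for $\xi\in H_{k+1}$. Then $\sum T_i^*T_i=1-f_0$ and $\sum T_i=0$. Let $r_i$ be the projection onto $\ker T_i$, which commutes with every $f_k$, and define $v_i=\sqrt{\alpha_{k+1}}\,T_i^*$ on $H_k$.

\begin{lemma}\label{L:Fock}
Each $H_k$ is nonzero, $v_iH_k\subset H_{k+1}$, and
$$v_i^*v_i=r_i,\qquad v_iv_i^*=1-r_i,\qquad \sum_iv_i=0,\qquad \sum_ir_if_k=\beta_kf_k .$$
In particular, $\sum_iv_iv_i^*f_k=\alpha_kf_k$.
\end{lemma}

\begin{proof}
On $H_0$ we have $r_i=1$ and $\sum r_i=n=\beta_0$. Suppose that $H_k\ne0$ and $\sum r_i=\beta_k$ on $H_k$. The summation map $\Sigma:\bigoplus_ir_iH_k\to H_k$ then satisfies $\Sigma\Sigma^*=\beta_k$. The isometry $\xi\mapsto(T_i\xi)_i$ identifies $H_{k+1}$ with $\ker\Sigma$. The projection onto this kernel is $1-\Sigma^*\Sigma/\beta_k$, and its $i$th diagonal entry gives
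$$T_iT_i^*=(1-1/\beta_k)r_i=r_i/\alpha_{k+1}\quad\text{on }H_k .$$
Hence $H_{k+1}\ne0$ and $v_i^*v_i=r_i$ on $H_k$. On $H_{k+1}$ it follows that $v_iv_i^*=\alpha_{k+1}T_i^*T_i$ is the projection $1-r_i$. Summing over $i$ gives $\sum r_i=n-\alpha_{k+1}=\beta_{k+1}$ on $H_{k+1}$.
\end{proof}

Fix an integer $L\ge1$. Let $\T=\T_L$ be the unital C*-algebra generated by the $T_i$ and the projections $f_{j+L\mathbb N_0}$, $0\le j<L$. It contains $f_0$ and has $\Omega$ as a cyclic vector, so it contains $\K$. Since $v_i-\sqrt\alpha\,T_i^*\in\K$, it also contains $v_i$ and $r_i$.

\begin{lemma}\label{L:exact}
The algebra $\T$ is exact.
\end{lemma}

\begin{proof}
For $0\le l\le k$ let $J_l:H_k\to H_{k-l}\otimes H_l$ be the inclusion. For $l<0$ put $H_l=\mathbb C$ and let $J_l$ be the identity. If $\xi\in H_k$ and $k>l\ge0$, then $J_lT_i\xi=(T_i\otimes1)J_l\xi$. Taking adjoints, we get $J_l^*(T_i^*\otimes1)J_l\xi=T_i^*\xi$. By Lemma \ref{L:Fock}, $\alpha_{k+1}T_iT_i^*+\alpha_kT_i^*T_i=1$ on $H_k$. Therefore
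\begin{align*}
\|(T_i^*\otimes1)J_l\xi-J_lT_i^*\xi\|^2&=\|(T_i^*\otimes1)J_l\xi\|^2-\|T_i^*\xi\|^2\\
&=\frac{\|\xi\|^2-\alpha_{k-l}\|T_i\xi\|^2}{\alpha_{k-l+1}}-\frac{\|\xi\|^2-\alpha_k\|T_i\xi\|^2}{\alpha_{k+1}} .
\end{align*}
As $\alpha_k$ converges, this is at most $\varepsilon_m\|\xi\|^2$ whenever $k-l\ge m$, where $\varepsilon_m\to0$. For $l\le0$ the map $J_l$ intertwines both $T_i$ and $T_i^*$ exactly.

The set $\Lambda_k=\{l\in L\mathbb Z: mL<k-l\le2mL\}$ has $m$ elements. Define an isometry
$$W_m:F\to F\otimes\bigoplus_{l\in L\mathbb Z}H_l,\qquad W_m\xi=m^{-1/2}\bigoplus_{l\in\Lambda_k}J_l\xi\quad(\xi\in H_k).$$
It intertwines $f_{j+L\mathbb N_0}$ with $f_{j+L\mathbb N_0}\otimes1$. If $y=T_i$ or $y=T_i^*$, then $(y\otimes1)W_m-W_my$ maps the spaces $H_k$ into mutually orthogonal subspaces. The symmetric difference of $\Lambda_k$ and $\Lambda_{k\pm1}$ has at most two elements, so
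$$\|(y\otimes1)W_m-W_my\|^2\le\varepsilon_m+2/m .$$
It follows that $\|(y\otimes1)W_m-W_my\|\to0$, and hence $W_m^*(y\otimes1)W_m\to y$, for all $y\in\T$. The range of $W_m$ lies in that of $f_{[0,2mL]}\otimes1$. Thus $y\mapsto W_m^*(y\otimes1)W_m$ factors through a matrix algebra, and (3) applies.
\end{proof}

Represent $\D$ faithfully and unitally on a Hilbert space $H$, and put
$$\E=\T\otimes1+\K\otimes\D\subset B(F\otimes H).$$
We abbreviate $y\otimes 1$ to $y$ for $y\in\T$.

\begin{lemma}\label{L:embed}
There are a unital embedding $\Phi:\E\to\D$ and an isometry $u\in\D$ such that $\Phi(f_0\otimes x)=uxu^*$ for $x\in\D$, and every projection in $\Phi(\T)$ has class zero.
\end{lemma}

\begin{proof}
By (1), (3) and Lemma \ref{L:exact}, there is a unital embedding $\iota:\T\to\Cu_2\subset\D$. Choose an isometry $u$ with $uu^*=\iota(f_0)$. For $\xi\in F$ put $u_\xi=\iota(\xi\Omega^*)u$, where $\xi\eta^*$ denotes the rank-one operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. Then $u_\eta^*u_\xi=\langle\xi,\eta\rangle1$, and $\iota(y)u_\xi=u_{y\xi}$ for $y\in\T$. Hence $\Phi_0(\xi\eta^*\otimes x)=u_\xi xu_\eta^*$ defines an embedding of $\K\otimes\D$ with $\iota(y)\Phi_0(z)=\Phi_0(yz)$. It agrees with $\iota$ on $(\T\otimes1)\cap(\K\otimes\D)=\K\otimes1$. So $\Phi(y+z)=\iota(y)+\Phi_0(z)$ is a $*$-homomorphism. It is injective because $\K\otimes\D$ is an essential ideal of $\E$.
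\end{proof}

\section{\bf Finite sums of projections and their number}\label{S:sums}

Let $b\in\D$ with $0\le b\le n$, and let $3\le N\le\infty$. A \emph{chain of length $N$ over $b$} is a sequence of positive contractions $w_k\in\D$, $k\ge0$, such that
$$w_0=b/n,\qquad w_k=0\ \text{ for }k\ge N,\qquad w:=\sum_kf_k\otimes w_k\in\E .$$
For such a chain we put $d=(w(1-w))^{1/2}$, $f=f_{[1,N]}$ and
\begin{equation}\label{e:rec}
a_k=\beta_kw_k+\alpha_k(1-w_{k-1})\qquad(1\le k\le N),
\end{equation}
$$V_i=\big(r_iw^{1/2}+v_i(1-w)^{1/2}\big)f_{[0,N)},\qquad P_i=V_iV_i^*,\qquad \Cc=C^*(P_1,\dots,P_n).$$
In the applications we prescribe the $a_k$ and solve \eqref{e:rec} for the $w_k$.

Since $r_i$ commutes with $w$ and $r_iv_i=0$, we have $V_i^*V_i=r_if_{[0,N)}$. Thus $P_i$ is a projection, and $\Phi(P_i)$ is nonzero and of class zero. Moreover, $P_i$ is block tridiagonal and supported on $f_0+f$, with blocks
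\begin{equation}\label{e:blocks}
\begin{gathered}
f_0P_if_0=f_0\otimes w_0,\qquad f_{k+1}P_if_k=v_idf_k,\\
f_kP_if_k=r_if_k\otimes w_k+(1-r_i)f_k\otimes(1-w_{k-1})\quad(1\le k\le N).
\end{gathered}
\end{equation}
The off-diagonal blocks cancel in the sum over $i$, because $\sum v_i=0$. Hence
\begin{equation}\label{e:sum}
h:=\sum_{i=1}^nP_i=f_0\otimes b+\sum_{k=1}^Nf_k\otimes a_k .
\end{equation}

\begin{proposition}\label{P:isolated}
Let $b\in\D$ with $0\le b\le n$, and suppose that $\sigma(b)$ has an isolated point $\gamma\in[\alpha,\beta]$. Then $b$ is a sum of $n$ nonzero projections of class zero.
\end{proposition}

\begin{proof}
Solve \eqref{e:rec} with $w_0=b/n$ and $a_k=\gamma$ for all $k\ge1$. Since $\alpha_k\le\gamma\le\beta_k$, induction gives $0\le w_k\le1$. If $n\ge5$ and $\omega=(\gamma-\alpha)/(\beta-\alpha)$, then
$$\|w_k-\omega\|\le\frac\alpha\beta\|w_{k-1}-\omega\|+o(1),$$
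so $w_k\to\omega$. If $n=4$, then $\gamma=2$, and \eqref{e:four} gives $w_k=(b+2k)/(4k+4)\to\frac12$. In both cases $w\in\mathbb C1+\K\otimes\D$, so we have a chain of infinite length. By \eqref{e:sum},
$$\sum_i\Phi(P_i)=ubu^*+\gamma(1-uu^*).$$
Let $g=\chi_{\{\gamma\}}(b)$. By (1) there is $t\in\D$ with $t^*t=g$ and $tt^*=ugu^*+1-uu^*$. Then $U=u(1-g)+t$ is a unitary, and $UbU^*=ubu^*+\gamma(1-uu^*)$.
\end{proof}

When $\|b\|$ is not isolated in $\sigma(b)$, we will construct an $n$-model instead. The next lemma serves to verify (M2) and (M3).

\begin{lemma}\label{L:tools}
Consider a chain over $b$, where $\|b\|<n$.
\begin{enumerate}
\item[(i)] The projections $\Phi(P_i)$ satisfy {\rm(M2)}.
\item[(ii)] If $f\in\Cc$ and a bounded positive trace $\tau$ on $\Cc$ vanishes at $f$, then $\tau=0$.
\item[(iii)] Let $S\subset[2,N]$ be a set of integers, no two of them consecutive. Suppose that the elements $w_k+w_{k-1}-1$, $k\in S$, have uniformly bounded inverses. Suppose also that $\varphi(h)=f_0\otimes\varphi(b)+f_S$ for some continuous real function $\varphi$ with $\varphi(0)=0$. Then $f_S\in\Cc$.
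\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\zeta,\zeta'\in H_1\otimes H$, Lemma \ref{L:Fock} gives
$$\sum_iV_i(r_i\zeta+v_i^*\zeta')=\beta_1(1\otimes w_1^{1/2})\zeta+\alpha_1\big(1\otimes(1-w_0)^{1/2}\big)\zeta'.$$
Fix $\zeta\ne0$. As $1-w_0$ is invertible, we can choose $\zeta'$ so that this vanishes. The vectors $V_i(r_i\zeta+v_i^*\zeta')$ lie in the ranges of the $P_i$. They are not all zero, because $r_i\zeta\perp v_i^*\zeta'$ and $\sum r_i\zeta=\beta_1\zeta$. So $(P_iP_j)_{i,j}$ has a nonzero kernel in the range of $\diag(P_i)$. Non-invertibility is preserved by the embedding $\Phi$.

(ii) We have $\|P_if_0P_i\|=\|w_0\|<1$, so $P_ifP_i\ge(1-\|w_0\|)P_i$. Since $\tau(P_ifP_i)\le\tau(f)=0$, we get $\tau(P_i)=0$ for all $i$, and hence $\tau=0$.

(iii) Let $X_i=\varphi(h)(P_i-h/n)\varphi(h)\in\Cc$. No two elements of $S\cup\{0\}$ are consecutive, and $f_0(P_i-h/n)f_0=0$. So \eqref{e:blocks} gives
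$$X_i=\sum_{k\in S}(r_i-\beta_k/n)f_k\otimes(w_k+w_{k-1}-1).$$
Since $\sum_i(r_i-\beta_k/n)^2f_k=(\alpha_k\beta_k/n)f_k$, the element $\sum X_i^2$ is supported on $f_S$ and bounded below there. Thus $f_S\in\Cc$.
\end{proof}

\begin{proposition}\label{P:five}
Let $n\ge5$ and let $b\in\D^+$ with $\|b\|<n$. Suppose that $\sigma(b)$ contains points $\gamma$ and $s$ such that, with $\omega=(\gamma-\alpha)/(\beta-\alpha)$,
$$\alpha<\gamma\le\beta,\qquad\alpha(1-\omega)<s<\gamma,\qquad s\ne n(1-\omega).$$
Then $b$ has an $n$-model.
\end{proposition}

\begin{proof}
For $L\ge3$ let $S=\{L,2L,3L,\dots\}$. Solve \eqref{e:rec} with $w_0=b/n$, with $a_k=s$ for $k\in S$, and with $a_k=\gamma$ for the other $k\ge1$. We first show that this gives a chain when $L$ is large.

Put $\rho=\alpha/\beta<1$, and note that $\beta\omega+\alpha(1-\omega)=\gamma$. If $a_k=\gamma$ and $0\le w_{k-1}\le1$, then
\begin{equation}\label{e:step}
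w_k\ge\frac{\gamma-\alpha}n,\qquad 1-w_k\ge\frac{1-w_{k-1}}n,\qquad\|w_k-\omega\|\le\rho\|w_{k-1}-\omega\|+\delta_k,
\end{equation}
where $\delta_k\downarrow0$ is independent of $L$. Hence $0\le w_{jL}\le1$ implies
$$\|w_{(j+1)L-1}-\omega\|\le\rho^{L-1}+\sum_{l=1}^{L-1}\rho^{L-1-l}\delta_l .$$
The right side does not depend on $j$ and tends to $0$ as $L\to\infty$. So, for $L$ large and $k=(j+1)L$, the element $w_k$ is as close as we like to the scalar $(s-\alpha(1-\omega))/\beta\in(0,1)$. Likewise
$$\beta_k(w_k+w_{k-1}-1)=s-n(1-w_{k-1})$$
is as close as we like to $s-n(1-\omega)\ne0$. Fix such an $L$. By induction on $j$, by \eqref{e:step}, and since $\|w_0\|<1$, there is $\eta>0$ with
\begin{equation}\label{e:eta}
\eta\le w_k\le1-\eta\qquad(k\ge1).
\end{equation}
Furthermore, the elements $w_k+w_{k-1}-1$, $k\in S$, have uniformly bounded inverses.

The scalar recursion $\beta x_k+\alpha(1-x_{k-1})=a_k$ has an $L$-periodic solution, because each step is a strict contraction of $\mathbb R$. We have $\|w_k-x_k\|\le\rho\|w_{k-1}-x_{k-1}\|+o(1)$, so $\|w_k-x_k\|\to0$. Thus $w\in\T_L\otimes1+\K\otimes\D$, and we have a chain of infinite length with
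$$h=f_0\otimes b+sf_S+\gamma(f-f_S).$$
The projections $\Phi(P_i)$ satisfy (M1) by Lemma \ref{L:embed} and (M2) by Lemma \ref{L:tools}(i). It remains to prove (M3).

Lemma \ref{L:tools}(iii), with $\varphi(s)=1$ and $\varphi(0)=\varphi(\gamma)=0$, gives $f_S\in\Cc$. Suppose that $f_R\in\Cc$, where $R=S-j$ and $0\le j\le L-2$. Then $\Cc$ contains
$$Y_i=(1-f_R)P_if_R=v_idf_R+dv_i^*f_R .$$
Since $r_iv_i=0$, we have $Y_iY_i^*=v_id^2f_Rv_i^*+dv_i^*f_Rv_id$. By \eqref{e:eta}, this element is bounded below on its support, which is $(1-r_i)f_{R+1}+r_if_{R-1}$. These support projections therefore belong to $\Cc$, and so does their sum
$$\sum_{k\in R+1}\alpha_kf_k+\sum_{k\in R-1}\beta_kf_k .$$
The sets $R\pm1$ are disjoint and $1<\alpha_k\le\alpha<\beta\le\beta_k$, so $f_{R\pm1}\in\Cc$. By induction, $f_{S-j}\in\Cc$ for $-1\le j\le L-1$. Consequently $\Cc$ contains
$$f=\sum_{j=0}^{L-1}f_{S-j}\qquad\text{and}\qquad v_idf=\sum_{j=0}^{L-1}f_{S-j+1}P_if_{S-j}.$$
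By \eqref{e:eta}, it also contains the partial isometry $v_if$ in the polar decomposition of $v_idf$. Now
$$\sum_i(v_if)^*(v_if)\ge\beta f,\qquad\sum_i(v_if)(v_if)^*\le\alpha f .$$
Since $\alpha<\beta$, every bounded positive trace on $\Cc$ vanishes at $f$. By Lemma \ref{L:tools}(ii) it is zero.
\end{proof}

For $n=4$ we have $\alpha=\beta$ and the last argument fails. In this case we use a chain of finite length.

\begin{proposition}\label{P:four}
Let $b\in\D^+$ with $\|b\|=2$, and suppose that $2$ is not isolated in $\sigma(b)$. Then $b$ has a $4$-model.
\end{proposition}

\begin{proof}
Choose distinct $\theta,\theta'\in(0,\frac1{12})$ such that $s=2-2\theta$ and $s'=2-2\theta'$ lie in $\sigma(b)$. Put $c=(\frac12-\theta')/\theta$, so that $c>5$.

We claim that $c1=q_1+\dots+q_m$ for some projections $q_j$ of class zero such that $C^*(1,q_1,\dots,q_m)$ has no tracial state. Write $1=e_1+e_2+e_3$ with nonzero projections of class zero. As $e_l\sim1-e_l$, there are selfadjoint unitaries $U_l$ with $U_le_lU_l=1-e_l$ and $\frac12(1\pm U_l)\sim e_l$. The nine projections $e_l$, $\frac12(1\pm U_l)$ have sum $4$. A tracial state on the algebra they generate would take the value $\frac12$ at each $e_l$, which is impossible. Finally, $(c-4)1$ is a finite sum of projections of class zero by Proposition \ref{P:isolated}. This proves the claim.

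Apply (5) to the map
$$\big((x_j),((\lambda_j),y)\big)\mapsto\sum_j\lambda_j\exp(x_j)q_j\exp(-x_j)-y$$
at $x_j=0$, $\lambda_j=1$, $y=c1$. Here the $x_j$ are skew-adjoint, the $\lambda_j$ are real and $y$ is selfadjoint. The derivative in $(x_j)$ is onto by Lemma \ref{L:comm}. For all large $N$ we thus obtain projections $q_j'$ of class zero such that
\begin{equation}\label{e:weights}
\sum_{j=1}^m\Big(1-\frac{2j-1}{2N}\Big)q_j'=c+\frac{b-2\theta'}{4\theta N}.
\end{equation}
They are close to the $q_j$, so $C^*(1,q_1',\dots,q_m')$ has no tracial state, again by Lemma \ref{L:comm}. Fix such an $N$ with $N\theta'>m$.

Put $t_N=\theta'$, $t_{N-j}=\theta q_j'$ for $1\le j\le m$, and $t_k=0$ for $1\le k<N-m$. Solve \eqref{e:rec} for $1\le k\le N$ with $w_0=b/4$ and $a_k=2-2t_k$. By \eqref{e:four}, the elements $y_k=(k+1)w_k$ satisfy
$$y_0=b/4,\qquad y_k=y_{k-1}+\tfrac12-(k+\tfrac12)t_k .$$
Equation \eqref{e:weights} says precisely that $y_N=0$. Clearly $y_k\le b/4+k/2$, so $w_k\le\frac12$. For $1\le k<N-m$ we have $y_k\ge\frac12$, while for $N-m\le k<N$,
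$$y_k=\sum_{l=k+1}^N\big((l+\tfrac12)t_l-\tfrac12\big)\ge N\theta'-\frac m2>0 .$$
Setting $w_k=0$ for $k>N$, we get a chain of length $N$ in which $w_k(1-w_k)$ is invertible for $1\le k<N$.

Here $a_N=s'$ and $a_{N-j}=sq_j'+2(1-q_j')$, and all other $a_k$ equal $2$. Each $\Phi(f_k\otimes q_j')$ is an orthogonal sum of $\dim H_k$ projections equivalent to $q_j'$, so it has class zero. Hence the $\Phi(P_i)$ satisfy (M1) by \eqref{e:sum}. They satisfy (M2) by Lemma \ref{L:tools}(i).

To prove (M3), apply Lemma \ref{L:tools}(iii) with $S=\{N\}$, $\varphi(s')=1$ and $\varphi(0)=\varphi(s)=\varphi(2)=0$. As $w_N+w_{N-1}-1\le-\frac12$, we get $f_N\in\Cc$. If $k\ge2$ and $f_k,\dots,f_N\in\Cc$, then
$$v_idf_{k-1}=f_kP_i(1-f_{[k,N]})\in\Cc .$$
Polar decomposition gives $v_if_{k-1}\in\Cc$, and hence $\beta_{k-1}f_{k-1}=\sum_i r_if_{k-1}\in\Cc$. So $\Cc$ contains $f_k$ for $1\le k\le N$ and $v_if_k$ for $1\le k<N$.

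Since $f_{N-j}h=f_{N-j}\otimes a_{N-j}$, it follows that $f_{N-j}\otimes q_j'\in\Cc$. Repeated use of
$$\sum_iv_i(f_k\otimes x)v_i^*=\alpha_{k+1}f_{k+1}\otimes x$$
now shows that $f_N\otimes C^*(1,q_1',\dots,q_m')\subset\Cc$. Therefore every bounded positive trace $\tau$ on $\Cc$ vanishes at $f_N$. Since $\beta_k\tau(f_k)=\alpha_{k+1}\tau(f_{k+1})$ for $1\le k<N$, we get $\tau(f)=0$. By Lemma \ref{L:tools}(ii), $\tau=0$.
\end{proof}

For the lower bound, the description of the scalar sums in \cite{KRS} is not enough, because some scalars outside $[\alpha,\beta]$ are sums of $n$ projections. We show that these decompositions admit no one-sided perturbation.

\begin{lemma}\label{L:rigid}
Let $\gamma>1$ and $1\le n<\gamma^2/(\gamma-1)$. There is $\varepsilon>0$ such that every sum $h$ of $n$ projections on a Hilbert space with $\gamma-\varepsilon\le h\le\gamma$ equals $\gamma$.
\end{lemma}

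\begin{proof}
Call $\lambda\in\mathbb R$ \emph{rigid} if, for some $\varepsilon>0$, every sum $h=\sum_1^nP_i$ of projections on a Hilbert space $H$ with $\lambda-\varepsilon\le h\le\lambda$ or $\lambda\le h\le\lambda+\varepsilon$ equals $\lambda$. Replacing $P_i$ by $1-P_i$ shows that $\lambda$ is rigid if and only if $n-\lambda$ is. Below, $V:\bigoplus P_iH\to H$ is the summation map, so that $VV^*=h$, and $e_i$ are the coordinate projections of $\bigoplus P_iH$.

\emph{Every $\lambda\le1$ is rigid.} If $h\le1$, then the $P_i$ are mutually orthogonal and $h$ is a projection. This settles every case except $1\le h\le1+\varepsilon$. In that case let $\Gamma=V^*V$. The positive matrix $1+\varepsilon-\Gamma$ has diagonal entries $\varepsilon$, so it is at most $n\varepsilon$. For $\varepsilon<1/n$, $\Gamma$ is thus invertible, and so $\sigma(\Gamma)\subset\sigma(h)$. Then $\Gamma-1$ is positive with zero diagonal, so $\Gamma=1$. Hence $h$ is an invertible projection, that is, $h=1$.

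\emph{If $\lambda>1$ and $\lambda'=\lambda/(\lambda-1)$ is rigid, then so is $\lambda$.} Suppose $1<x\le h\le y$, where one of the scalars $x,y$ equals $\lambda$ and the other is close to it. Let $Q=1-V^*h^{-1}V$ be the projection onto $\ker V$. Then $e_iQe_i=P_i-P_ih^{-1}P_i$ lies between $(1-1/x)e_i$ and $(1-1/y)e_i$. Hence the range projection $P_i'$ of $Qe_iQ$ satisfies
$$(1-1/x)P_i'\le Qe_iQ\le(1-1/y)P_i' .$$
Summing, we get $\frac y{y-1}Q\le\sum P_i'\le\frac x{x-1}Q$, and so $\sum P_i'=\lambda'Q$ by the rigidity of $\lambda'$. The operators $Qe_iQ-P_i'/\lambda'$ have a common sign and sum zero, so they vanish. It follows that $e_iQe_i=e_i/\lambda'$, that is, $P_i(h^{-1}-1/\lambda)P_i=0$. As $h^{-1}-1/\lambda$ is semidefinite, it annihilates every $P_i$, and hence $h$. Thus $h=\lambda$.

Now $\delta=\gamma+\gamma'-n=\gamma^2/(\gamma-1)-n$ is positive. Interchanging $\gamma$ and $\gamma'$ if necessary, assume that $\gamma\le2$. By the above, $\gamma$ is rigid if $n-\gamma'=\gamma-\delta$ is. The function $\lambda^2/(\lambda-1)$ decreases on $(1,2]$, so we can repeat this step, decreasing $\gamma$ by at least $\delta$ each time. After finitely many steps we reach a number $\le1$, which is rigid.
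\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) We have $\gamma\in[\alpha,\beta]$, and in particular $\gamma<n$. By Lemma \ref{L:reduce} it suffices to decompose a non-invertible $b\in\D^+$ with $\|b\|=\gamma$. If $\gamma$ is isolated in $\sigma(b)$, then Proposition \ref{P:isolated} applies. Suppose it is not. We show that $b$ has a unit $n$-diagonal.

If $n=4$, then $\gamma=2$, and we apply Propositions \ref{P:four} and \ref{P:model}.

If $n\ge5$ and $\gamma>\alpha$, then $\alpha(1-\omega)<\gamma$, and $\sigma(b)$ has infinitely many points between these two numbers. We can therefore apply Propositions \ref{P:five} and \ref{P:model}.

If $n\ge5$ and $\gamma=\alpha$, put $b'=(\alpha-b)/(\alpha-1)$. Its spectrum is an infinite subset of $[0,\beta]$ containing $0$ and $\beta$. Proposition \ref{P:five} applies to $b'$ with $\beta$ in place of $\gamma$: here $\omega=1$, so any $s\in\sigma(b')\cap(0,\beta)$ will do. By Proposition \ref{P:model}, $b'$ has a unit $n$-diagonal. The same projections give a unit $n$-diagonal for $b=\alpha-(\alpha-1)b'$.

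(ii) Let $\varepsilon\in(0,\gamma)$ be as in Lemma \ref{L:rigid} for $n=\nu(\gamma)-1$. Take nonzero orthogonal projections $p,q\in\A$ and put $a=\gamma p+(\gamma-\varepsilon)q$. Any projection dominated by $a$ lies under $p+q$. By Lemma \ref{L:rigid}, applied in the corner of $p+q$, the element $a$ is not a sum of $n$ or fewer projections.

The last assertion follows from (i), because a sum of projections that has norm at most $1$ is a projection.
\end{proof}

\begin{corollary}\label{C:converse}
A C*-algebra $\A$ of dimension greater than one is purely infinite and simple if and only if each of its positive elements of norm $2$ is a sum of four projections.
\end{corollary}

\begin{proof}
Since $\nu(2)=4$, only sufficiency needs proof. Suppose that $I$ is a nonzero proper closed ideal. Take $x\in I^+$ of norm $2$ and $y\in\A^+\setminus I$ of norm $\frac12$. Then $\min(x+y,2)$ has norm $2$, and its image in $\A/I$ has norm in $(0,1)$, so it is not a sum of projections. Hence $\A$ is simple. It is not elementary, since $2p+\frac12q$ has non-integer trace for orthogonal rank-one projections $p,q$.

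Let $x,y$ be orthogonal positive elements of norm one, and write $\precsim$ for Cuntz subequivalence. By Glimm's lemma, $(x\A x)^-$ contains mutually orthogonal, Cuntz equivalent positive elements $x_1,\dots,x_4$ of norm one. Write $a=2x_1+\frac12y=\sum_1^4P_i$. From $P_i\le a$ we get $P_i\le2P_i(a-\frac12)_+P_i$, so $P_i\precsim x_1$. Therefore
$$y\precsim P_1\oplus\dots\oplus P_4\precsim x_1+\dots+x_4\precsim x .$$
By hypothesis, every nonzero hereditary subalgebra contains a nonzero projection. Hence it contains three mutually orthogonal nonzero projections $p,q,r$. Then $p+q\precsim r\precsim p$, so $p+q$ is infinite.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The proof gives slightly more than Theorem \ref{T:main}(i). If $n\ge5$, $\|a\|<n$ and $\sigma(a)$ meets $(\alpha,\beta)$, then $a\in\A^+$ is a sum of $n$ projections. Indeed, $\sigma(a)\cap(\alpha,\beta)$ either has an isolated point or is infinite, so one of Propositions \ref{P:isolated} and \ref{P:five} applies.
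\item[(ii)] An individual element may need fewer than $\nu(\|a\|)$ projections, and here $K_0$ does matter. For instance, $\frac32\cdot 1$ is a sum of three projections in $\mathbb M_2(\mathbb C)$, and hence in $\Cu_2$. In $\Cu_\infty$, on the other hand, $\gamma1$ needs exactly $\nu(\gamma)$ projections for every non-integer $\gamma>1$. To see this, recall that if $n<\nu(\gamma)$, then $n$ projections with sum $\gamma1$ generate a finite-dimensional algebra \cite{KRS}, \cite{Sh}. Taking traces shows that $\gamma$ is rational and that its denominator divides the size of each matrix summand. So the denominator divides $[1]$, which generates $K_0(\Cu_\infty)=\mathbb Z$, and $\gamma$ is an integer.
\end{enumerate}
\end{remark}

\end{document}
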